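\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\I}{\mathrm{I}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{\bf An exact normal form for fast driven systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Pinzari showed, by an iteration of Lie series, that a small analytic perturbation of a fast driven system can be removed up to an exponentially small remainder. We give a short proof with no iteration. The change of coordinates is the classical flow--box map, and one Gronwall estimate shows that it exists on the required domain. The assumptions are slightly weaker, the domain is larger, and the remainder is zero. We also treat smooth vector--fields, and give a direct proof of the application to the averaged three--body problem.
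\end{abstract}

{\footnotesize\tableofcontents}

\section{Description of the results}

Let $\mathbb I\subset\mathbb R^n$ be open and connected, let $\mathbb Y\subset\mathbb R$ be a bounded open interval, and put $\mathbb T=\mathbb R/(2\pi\mathbb Z)$. On $\mathbb P=\mathbb I\times\mathbb Y\times\mathbb T^m$, with coordinates $(\I,y,\psi)$, we study the vector--field
\begin{equation}\label{X}
X=N+P,\qquad N=\big(0,\,v(\I,y),\,\omega(\I,y)\big),\qquad P=(P_1,P_2,P_3),
\end{equation}
where $v$ does not vanish and $P=P(\I,y,\psi)$ is small. In the terminology of Chen and Pinzari~\cite{CP}, $N$ is a \emph{fast driven system}, with actions $\I$, angles $\psi$ and driving coordinate $y$. If $|P_1|\le\epsilon$, then
\begin{equation}\label{apriori}
|\I(t)-\I(0)|\le\epsilon|t|
\end{equation}
until the orbit leaves $\mathbb P$.

The main result of~\cite{CP} (Theorem~A there, made quantitative in Theorem~2.1) provides coordinates in which $P$ is exponentially small. The new, or \emph{normalised}, actions then satisfy~\eqref{apriori} with $e^{-C/\epsilon^a}$ in place of $\epsilon$.\footnote{That the bound concerns the normalised actions is specified in the abstract of~\cite{CP}. For the original actions it cannot hold: $N=\partial_y$, $P=\epsilon\,\partial_\I$ gives equality in~\eqref{apriori}.} We prove it in the following stronger form.

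\begin{theoremA}
Let $X$ in~\eqref{X} be real--analytic and satisfy the smallness assumptions of~\cite{CP}, or just the weaker ones \eqref{widths}--\eqref{small} below. Then a real--analytic change of coordinates, close to the identity, conjugates $X$ to $N$. The normalised actions are defined on all of $\mathbb P$ and are first integrals of $X$. In particular, they satisfy~\eqref{apriori} with $e^{-C/\epsilon^a}$ in place of $\epsilon$, for all $a,C>0$.
\end{theoremA}

The quantitative statement is Theorem~\ref{nft}, and Theorem~\ref{smooth} is a version for smooth vector--fields. The change of coordinates is easy to describe: \emph{follow $N$ back to a fixed section $\{y=y_0\}$, then follow $X$ forward for the same time}. Such a map conjugates the two fields wherever it is defined. The work consists in showing that the second orbit stays near the first, also for complex data, and this is Lemma~\ref{comparison}. Besides the basic theory of ordinary differential equations, we use only the inequalities of Gronwall and Cauchy and the contraction principle.

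In~\cite{CP} the normal form is applied to the simply averaged planar three--body problem, whose Hamiltonian is
\begin{equation}\label{H}
H=\frac{R^2}{2}+\frac{(\CC-G)^2}{2\rr^2}-\alpha U(\rr,G,g)-\frac{\beta}{\rr},
\qquad
U=\frac1{2\pi}\int_0^{2\pi}\frac{d\ell}{\|\mathbf x'-\mathbf x(\ell)\|}.
\end{equation}
Here $(R,\rr)$ and $(G,g)$ are conjugate pairs, $\alpha,\beta>0$ depend on the masses, and $\CC\ge0$ is the total angular momentum. The vector $\mathbf x'$ has length $\rr$. The point $\mathbf x(\ell)$ has mean anomaly $\ell$ on the Keplerian ellipse with semi--major axis $1$, eccentricity $\sqrt{1-G^2}$, and aphelion at angle $g$ from $\mathbf x'$. The \emph{Euler integral} is
\[
E=G^2+\rr\sqrt{1-G^2}\,\cos g .
\]
For $1<\rr<2$, the point $\mathbf x'$ lies on the ellipse exactly when $E=\rr$. If the level curves of $E$ are labelled by their action $A$, this collision set has the form $\rr=\rr_{\rm s}(A)$. The second result of~\cite{CP}, in its precise form \cite[Theorem~6.1]{CP}, bounds the variation of $A$ near this set.

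\begin{theoremB}
Fix an energy level of $H$, a large $L$, and $\epsilon>0$. In the region $0<|\rr-\rr_{\rm s}(A)|<e^{-L}$ there is an open neighbourhood $W$ of a two--dimensional graph, on which $\epsilon$ bounds the velocity of $A$, such that $|A(t)-A(0)|\le\epsilon e^{-L^3}|t|$ as long as the orbit remains in $W$.
\end{theoremB}

This is made precise and proved in Section~\ref{secB}, which is independent of Section~\ref{secA}. No normal form is needed, because the velocity of $A$ vanishes on a graph. The set $W$ is thin, but it is the largest open set on which the estimate holds.

\medskip
We close this section with the earlier work. Normal forms without small divisors, in the presence of a non--periodic coordinate, were constructed for Hamiltonians by Pinzari~\cite{P17} and for vector--fields in~\cite{CP}; see the review~\cite{P23}. These proofs follow the scheme of P\"oschel~\cite{Po}: one solves a homological equation, estimates a Lie series, and iterates on shrinking domains. We know of no other proof of the theorem in~\cite{CP}. Fortunati and Wiggins~\cite{FW} obtained an exact normal form in a related setting, that of isochronous Hamiltonians with a perturbation decaying in time.

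The map we use is not new. It comes from the textbook proof of the rectification theorem~\cite{Ar}, and composing a perturbed flow with the reversed unperturbed one is the wave--operator idea used for vector--fields by Nelson~\cite{Ne}. Gselmann and Horv\'ath~\cite{GH} give a global rectification theorem under the assumption that solutions do not leave the domain. The homological equation of~\cite{CP}, which is solved by integrating from $y=y_0$ along the orbits of $N$, is the linearisation of the same construction. Our contribution is to show that the assumptions of~\cite{CP} already control the nonlinear map on the whole complex domain.

\section{An exact Normal Form Theorem for fast driven systems}\label{secA}

We keep the names that the parameters have in~\cite{CP}. In particular, in this section $t$ is a weight and not the time.

\subsection{Weighted norms}

We use the maximum norm $|\cdot|$ on $\mathbb C^n$ and $\mathbb C^m$, and the induced norms for linear maps. For $u=(r,\sigma,s)\in\mathbb R_+^3$ let
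\[
\mathbb P_u:=\mathbb I_r\times\mathbb Y_\sigma\times\mathbb T^m_s
\]
be the product of the open complex neighbourhoods of $\mathbb I$, $\mathbb Y$, $\mathbb T^m$ with radii $r$, $\sigma$, $s$. This set is connected, and $\mathbb Y_\sigma$ is convex. \emph{Real--analytic} means holomorphic, and real at real points. We write $\|f\|:=\sup_{\mathbb P_u}|f|$, and $J_f$ for the Jacobian matrix of $f$.

Given weights $w=(\rho,\tau,t)\in\mathbb R_+^3$ and $h=(h_1,h_2,h_3)\in\mathbb C^n\times\mathbb C\times\mathbb C^m$, put
\[
|h|_w:=\max\Big\{\frac{|h_1|}{\rho},\frac{|h_2|}{\tau},\frac{|h_3|}{t}\Big\},
\qquad \|P\|_w:=\sup_{\mathbb P_u}|P|_w .
\]
The domains $\mathbb U_j:=\mathbb P_{u-jw}$ have the property
\begin{equation}\label{nest}
q\in\mathbb U_{j+1},\quad |h|_w\le1\qquad\Longrightarrow\qquad q+h\in\mathbb U_j .
\end{equation}

\subsection{The Normal Form Theorem}

\begin{theorem}\label{nft}
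Let $N$ and $P$ in~\eqref{X} be real--analytic on $\mathbb P_u$, with $1/v$ bounded. Put $D:=\operatorname{diam}\mathbb Y_\sigma$ and $Q:=3D\|1/v\|$. Assume that, for some $s_2>0$,
\begin{equation}\label{widths}
\rho<\frac r8,\qquad \tau<e^{-s_2}\frac\sigma8,\qquad t<\frac s{10},
\end{equation}
\begin{equation}\label{derivatives}
\begin{aligned}
D\Big\|\frac{\partial_\I v}{v}\Big\|&\le\frac{\tau}{4\rho},&\qquad
D\Big\|\frac{\partial_y v}{v}\Big\|&\le s_2,\\
D\Big\|\frac{\partial_\I\omega}{v}\Big\|&\le\frac{t}{8\rho},&
D\Big\|\frac{\partial_y\omega}{v}\Big\|&\le\frac{e^{-s_2}\,t}{2\tau},
\end{aligned}
\end{equation}
\begin{equation}\label{small}
D\Big\|\frac\omega v\Big\|\le t,\qquad \delta:=e^{s_2}Q\|P\|_w<1 .
\end{equation}
Then there is a real--analytic map $\Phi=(\Phi_1,\Phi_2,\Phi_3):\mathbb U_4\to\mathbb P_u$, biholomorphic onto its image, such that
\begin{equation}\label{thesis}
J_\Phi N=X\circ\Phi,\qquad |\Phi-\mathrm{id}|_w\le\delta,\qquad |\Phi_1-\I|\le\frac Q3\|P_1\| .
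\end{equation}
The image contains $\mathbb U_5$, and $\Phi^{-1}$ is real--analytic there.
\end{theorem}

\begin{remark}[Proof of Theorem A]
Theorem~2.1 of~\cite{CP}, stated for $n=m=1$, assumes \eqref{widths}, \eqref{derivatives} and, for an integer $p\ge1$,
\begin{equation}\label{CPsmall}
\max\Big\{\frac Dt\Big\|\frac\omega v\Big\|,\ 2^7e^{2s_2}Q^2\big(|||P|||_u^w\big)^2\Big\}<\frac1p .
\end{equation}
Here $|||P|||_u^w=\sum_i w_i^{-1}\sum_k\|P_{i,k}\|e^{|k|s}$, where the $P_{i,k}(\I,y)$ are the Fourier coefficients of $P_i$. Its conclusion is that a real--analytic change of coordinates carries $X$ to $N+P_\star$ on $\mathbb P_{u_\star}$, where
\[
u_\star=(r-8\rho,\ \sigma-8e^{s_2}\tau,\ s-10t),
\]
and the norm of $P_\star$ is below $2^{-(p+1)}|||P|||_u^w$.

Since $\|P\|_w\le|||P|||_u^w$, condition~\eqref{CPsmall} implies~\eqref{small}. Since $\mathbb P_{u_\star}\subset\mathbb U_5$, Theorem~\ref{nft} gives that conclusion with $P_\star=0$. The normalised actions $(\Phi^{-1})_1$ are defined on $\mathbb U_5\supset\mathbb P$, and they are constant along the orbits of $X$ because $\I$ is constant along those of $N$. This proves Theorem~A. By~\eqref{thesis}, the original actions vary by at most $\frac23Q\|P_1\|$ while the orbit stays in $\mathbb P$.
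\end{remark}

\subsection{The Comparison Lemma}

Fix $y_0\in\mathbb Y$. For $q=(\I,y,\psi)\in\mathbb U_2$ and $0\le\lambda\le1$, let $y_\lambda:=y_0+\lambda(y-y_0)$ and
\[
\gamma(\lambda):=\Big(\I,\ y_\lambda,\ \psi+\int_y^{y_\lambda}\frac{\omega(\I,\eta)}{v(\I,\eta)}\,d\eta\Big),
\qquad
\nu(\lambda):=\frac{y-y_0}{v(\I,y_\lambda)} .
\]
Then $\gamma'=\nu N(\gamma)$. Thus $\gamma$ is an orbit of $N$, run along a path of complex times, from the section $\{y=y_0\}$ to $\gamma(1)=q$. It lies in $\mathbb U_1$, because $\mathbb Y_{\sigma-2\tau}$ is convex and, by~\eqref{small}, the angles move by at most $t$. We run $X$ along the same path of times:
\begin{equation}\label{ode}
z'=\nu X(z),\qquad z(0)=\gamma(0).
\end{equation}

\begin{lemma}[Comparison Lemma]\label{comparison}
Under the assumptions of Theorem~\ref{nft}, the solution of~\eqref{ode} exists in $\mathbb P_u$ for $0\le\lambda\le1$, and $h:=z-\gamma$ satisfies
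\[
|h|_w\le\delta,\qquad |h_1|\le\frac Q3\|P_1\| .
\]
\end{lemma}

\begin{proof}
Consider any interval $[0,\lambda_*]\subset[0,1]$ on which $z$ exists and $|h|_w\le1$. By~\eqref{nest}, the segment $\gamma+\theta h$, $0\le\theta\le1$, lies in $\mathbb P_u$, and
\begin{equation}\label{hprime}
h'=\nu P(z)+\int_0^1\nu\,J_N(\gamma+\theta h)\,h\,d\theta,\qquad h(0)=0 .
\end{equation}

The factor $\nu$ contains $1/v$ at the point $\gamma$, whereas to use~\eqref{derivatives} we need it at $\gamma+\theta h$. So we integrate the logarithmic derivative of $v$ along the segment. Using~\eqref{derivatives}, then $D\ge2\sigma>16e^{s_2}\tau$ and $e^x\le1+2x$ on $[0,1]$, we get
\[
\Big|\frac{v(\gamma+\theta h)}{v(\gamma)}\Big|
\le\exp\Big(\big(s_2+\tfrac14\big)\frac\tau D\Big)
\le\kappa:=1+\tfrac18\big(s_2+\tfrac14\big)e^{-s_2}.
\]
Hence $|\nu|\le\kappa D/|v(\gamma+\theta h)|$. From $e^{s_2}\ge1+s_2+s_2^2/2$ we have
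\[
\kappa\le\tfrac98,\qquad \kappa s_2\le s_2+\tfrac14 .
\]

Let $\mu:=D\|1/v\|\,\|P\|_w$, so that $\delta=3e^{s_2}\mu$. By~\eqref{derivatives} and~\eqref{hprime},
\begin{align*}
|h_1'|&\le\frac Q3\|P_1\|\le\mu\rho,\\
\frac{|h_2'|}{\tau}&\le\mu+\frac\kappa4\,\frac{|h_1|}{\rho}+\kappa s_2\,\frac{|h_2|}{\tau},\\
\frac{|h_3'|}{t}&\le\mu+\frac\kappa8\,\frac{|h_1|}{\rho}+\frac{\kappa e^{-s_2}}{2}\,\frac{|h_2|}{\tau}.
\end{align*}
This system is triangular. The first line gives $|h_1|\le\frac Q3\|P_1\|\le\mu\rho$. The second, by Gronwall's inequality, and then the third give
\[
\frac{|h_2|}{\tau}\le\Big(1+\frac9{32}\Big)e^{s_2+1/4}\mu\le2e^{s_2}\mu,
\qquad
\frac{|h_3|}{t}\le\Big(1+\frac9{64}+\frac98\Big)\mu\le3\mu .
\]
So $|h|_w\le\delta<1$ on $[0,\lambda_*]$. Therefore $|h|_w$ never reaches $1$, the solution stays in a compact subset of $\mathbb P_u$, and it extends to $\lambda=1$.
\end{proof}

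\subsection{Proof of the Normal Form Theorem}

For $q\in\mathbb U_2$ define $\Phi(q):=z(1)=q+f(q)$, where $f(q):=h(1)$. The equation and the initial datum in~\eqref{ode} depend holomorphically on $q$, and are real when $q$ is real. A shift of $\psi$ by an element of $2\pi\mathbb Z^m$ shifts $\gamma$ and $z$ equally. Hence $f$ is real--analytic on $\mathbb U_2$, and Lemma~\ref{comparison} gives the two inequalities in~\eqref{thesis}.

\paragraph{\it Conjugacy.}
Put
\[
T(q):=\int_0^1\nu\,d\lambda=\int_{y_0}^y\frac{d\eta}{v(\I,\eta)},
\qquad
\Pi(q):=\gamma(0)=\Big(\I,\ y_0,\ \psi-\int_{y_0}^y\frac{\omega(\I,\eta)}{v(\I,\eta)}\,d\eta\Big).
\]
Differentiation gives $J_TN=1$ and $J_\Pi N=0$. Near a point of $\{y=y_0\}$ the function $\nu$ is small, so~\eqref{ode} is solved by the local holomorphic flow $\phi_X$ of $X$, and
\begin{equation}\label{flowbox}
\Phi(q)=\phi_X^{T(q)}\big(\Pi(q)\big).
\end{equation}
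By the chain rule, $J_\Phi N=X\circ\Phi$ near that point. By the identity principle, this holds on all of $\mathbb U_2$.

\paragraph{\it Invertibility.}
Let $q\in\mathbb U_3$ and $|k|_w=1$. Cauchy's inequality for $\zeta\mapsto f(q+\zeta k)$ on $|\zeta|\le1$ gives $|J_f(q)k|_w\le\delta<1$. Thus $J_\Phi$ is invertible on $\mathbb U_3$, and $f$ is $\delta$--Lipschitz along segments in $\mathbb U_3$.

Suppose $\Phi(q)=\Phi(\tilde q)$ with $q,\tilde q\in\mathbb U_4$. Then $\tilde q=q+k$, where $k:=f(q)-f(\tilde q)$ has $|k|_w<2$. Each point of the segment $q+\theta k$ is within distance $1$ of an endpoint, so it lies in $\mathbb U_3$. Hence $|k|_w\le\delta|k|_w$, and $k=0$. So $\Phi$ maps $\mathbb U_4$ biholomorphically onto its image.

Finally, if $q\in\mathbb U_5$, the map $k\mapsto-f(q+k)$ is a contraction of the ball $|k|_w\le1$. Its fixed point satisfies $q+k\in\mathbb U_4$ and $\Phi(q+k)=q$, and it is real if $q$ is real. \qed

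\subsection{A version for smooth vector--fields}

Let $\mathbb V_j$ be the set of real points of $\mathbb I_{r-j\rho}\times\mathbb Y_{\sigma-j\tau}\times\mathbb T^m$.

\begin{theorem}\label{smooth}
Let $N$ and $P$ be of class $C^\ell$ on $\mathbb V_0$, with $1\le\ell\le\infty$ and $1/v$ bounded. Assume the first two inequalities in~\eqref{widths}, the inequalities~\eqref{derivatives}, and $\delta<1$, all suprema being taken on $\mathbb V_0$. Then there is a $C^\ell$ diffeomorphism $\Phi$ of $\mathbb V_2$ onto an open subset of $\mathbb V_0$ which satisfies~\eqref{thesis}.
\end{theorem}

\begin{proof}
The two omitted assumptions served only to control $\operatorname{Im}\psi$, so Lemma~\ref{comparison} holds for $q\in\mathbb V_2$ with the same proof. Times are now real, so~\eqref{flowbox} holds on all of $\mathbb V_2$. Hence $\Phi$ is $C^\ell$ and satisfies~\eqref{thesis}.

As $v\ne0$, the map $q\mapsto(T,\Pi)$ is a diffeomorphism onto an open subset of $\mathbb R\times\{y=y_0\}$. As $|P_2/v|\le\mu\tau/D<1$, the $y$--component of $X$ has a constant non--zero sign. So each orbit of $X$ meets the section at most once, and transversally. It follows that $(T,\Pi)\mapsto\phi_X^T(\Pi)$ is an injective local diffeomorphism.
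\end{proof}

\begin{remark}
The inequalities assumed in \cite[Theorem~2.2]{CP} imply those of Theorem~\ref{smooth}, with $t$ equal to the third weight used there. The conclusions differ in form. That theorem is stated with an analytic change of coordinates, complex $(\I,y)$, and a remainder depending on a Fourier cut--off. Here there is no remainder, but we claim only a $C^\ell$ change on the real domain.
\end{remark}

\section{Proof of Theorem B}\label{secB}

We use one result from the literature, on which~\cite{CP} also relies: the \emph{renormalizable integrability} of $U$, due to Pinzari~\cite{P19}. It states that, away from the collision set, $U(\rr,G,g)=F(E(\rr,G,g),\rr)$ for some function $F$.

We first recall the coordinates of \cite[Section~3]{CP}. Let
\[
\Omega:=\{(\cE,\rr):\ 1<\rr<2,\ 1<\cE<1+\rr^2/4\}.
\]
For $(\cE,\rr)\in\Omega$, on the level set $E=\cE$ one has $\cos g>0$ and
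\begin{equation}\label{Delta}
\rr^2(1-G^2)\sin^2g=\Delta(G):=\rr^2(1-G^2)-(\cE-G^2)^2=(G^2-a_-)(a_+-G^2),
\end{equation}
where $a_\pm=\cE-\rr^2/2\pm\rr\sqrt{1+\rr^2/4-\cE}$. These roots satisfy $0<a_+<1$ and $a_-a_+=\cE^2-\rr^2$. Put $G_+:=\sqrt{a_+}$ and $G_-:=\sqrt{\max\{a_-,0\}}$. The action is\footnote{For $\cE<\rr$ the formula in \cite[Section~3.3]{CP} integrates over $[-G_+,G_+]$ and gives $2\cA-1$. We take the normalisation for which $\rr=\rr_{\rm s}(A)$ describes the collision set from both sides, as the coordinate $y$ below requires.}
\begin{equation}\label{action}
A=\cA(\cE,\rr):=1-\frac1\pi\int_{G_-}^{G_+}\arccos\frac{\cE-G^2}{\rr\sqrt{1-G^2}}\,dG .
\end{equation}
Thus $2\pi(1-\cA)$ is the area of $\{G\ge0,\ E\ge\cE\}$. So $\cA$ is continuous and strictly increasing in $\cE$, and $(\cE,\rr)\mapsto(A,\rr)$ is a homeomorphism of $\Omega$ onto an open set. The set
\[
\{E\ge\rr\}=\big\{G^2\ge\rr\big(1-\sqrt{1-G^2}\cos g\big)\big\}
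\]
shrinks as $\rr$ grows, so $\cA(\rr,\rr)$ increases strictly, with limit $1$ as $\rr\to2$. Its inverse function is $\rr_{\rm s}$.

Fix an energy $c$ and an open interval $\mathbb A$ whose closure lies in the domain of $\rr_{\rm s}$. Let
\[
\Omega_L:=\{(\cE,\rr)\in\Omega:\ A\in\mathbb A,\ 0<|\rr-\rr_{\rm s}(A)|<e^{-L}\}.
\]
As $L\to\infty$, this set accumulates on a compact segment of the diagonal $\cE=\rr$. Write $\rr=\rr_{\rm s}(A)-ke^{-ky}$ with $k=\pm1$. For large $L$, the set $\Omega_L$ is then parametrised by $A\in\mathbb A$ and $ky>L$.

Let $\cC_L$ be the part of $\{H=c\}$ where $(E,\rr)\in\Omega_L$ and $R$ has a prescribed sign. As in \cite[Section~6]{CP}, we change the time by multiplying the vector--field by $e^{-2ky}$. The velocity of $A$ becomes $P_1:=e^{-2ky}\dot A$, where the dot refers to the Hamiltonian flow of~\eqref{H}.

\begin{theorem}\label{thmB}
There are $L_\star>1$ and a continuous graph $\cG\subset\cC_{L_\star}$ over $\Omega_{L_\star}$ with the following property. For all $L\ge L_\star$ and $\epsilon>0$ there is an open set $W\subset\cC_L$, containing $\cG\cap\cC_L$, such that $|P_1|\le\epsilon$ on $W$ and every orbit starting in $W$ satisfies
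\begin{equation}\label{boundB}
|A(t)-A(0)|\le\epsilon\,e^{-L^3}|t|
\end{equation}
until it leaves $W$. Every open subset of $\cC_L$ with the latter property is contained in $W$.
\end{theorem}

\begin{proof}
\emph{Step 1. The radial velocity does not vanish.}
On $\{H=c\}$,
\begin{equation}\label{R}
\rr^2R^2=K-(\CC-G)^2,\qquad K:=2\rr^2\big(c+\alpha F(\cE,\rr)\big)+2\beta\rr ,
\end{equation}
and $F(\cE,\rr)=U(\rr,G_+,0)$. Let $(\cE,\rr)$ tend to a point $(\rr_0,\rr_0)\in\Omega$. The eccentricity $\sqrt{1-a_+}$ tends to $\rr_0-1$, so $\mathbf x'$ tends to the aphelion of the limit ellipse. The limit of the integrand in~\eqref{H} is therefore at least a positive multiple of $|\ell-\pi|^{-1}$, and $F\to+\infty$ by Fatou's lemma. By compactness we can fix $L_\star$ so that $K>(\CC+1)^2$ on $\Omega_{L_\star}$. Then~\eqref{R} determines $R\ne0$ along each of the corresponding level curves.

\medskip\noindent
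\emph{Step 2. The velocity of $A$.}
We have $\dot\rr=R$, $\dot G=-\partial_gH$ and $\dot g=\partial_GH$. Since $U=F(E,\rr)$, the terms containing $U$ cancel in $\dot E$, and
\[
\rr\dot E=R\,(\cE-G^2)+(\CC-G)\sqrt{1-G^2}\,\sin g .
\]
The integrand in~\eqref{action} vanishes at the moving endpoints. So, for $\cE\ne\rr$,
\[
\partial_\cE\cA=\frac1\pi\int_{G_-}^{G_+}\frac{dG}{\sqrt\Delta},
\qquad
\partial_\rr\cA=-\frac{1}{\pi\rr}\int_{G_-}^{G_+}\frac{\cE-G^2}{\sqrt\Delta}\,dG=-\frac{\cE-M}{\rr}\,\partial_\cE\cA ,
\]
where $M\in(G_-^2,G_+^2)$ is the mean of $G^2$ with respect to $dG/\sqrt\Delta$. Hence
\begin{equation}\label{Adot}
\dot A=\frac{\partial_\cE\cA}{\rr}\Big(R\,(M-G^2)+(\CC-G)\sqrt{1-G^2}\,\sin g\Big).
\end{equation}

\medskip\noindent
\emph{Step 3. A graph of zeroes.}
Fix $(\cE,\rr)\in\Omega_{L_\star}$. Take the arc of the level curve on which $G_-<G<G_+$ and $\sin g$ has the sign of $R$. By \eqref{Delta}, \eqref{R} and~\eqref{Adot}, on this arc $\dot A=0$ is equivalent to
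\begin{equation}\label{zero}
\frac{G^2-M}{\sqrt{\Delta(G)}}=\frac{\CC-G}{\sqrt{K-(\CC-G)^2}} .
\end{equation}
The right side is bounded and decreasing in $G$. Write $M=\theta a_-+(1-\theta)a_+$ with $0<\theta<1$. The left side equals
\[
\theta\zeta-\frac{1-\theta}{\zeta},\qquad\text{where}\quad\zeta:=\sqrt{\frac{G^2-a_-}{a_+-G^2}},
\]
so it increases strictly and tends to $+\infty$ as $G\to G_+$. If $a_->0$, it tends to $-\infty$ as $G\to G_-$. If $a_-<0$, it is negative at $G_-=0$, where the right side is non--negative. In both cases~\eqref{zero} has exactly one root. The difference of the two sides is jointly continuous and strictly monotone in $G$, so this root depends continuously on $(\cE,\rr)$. It defines a graph $\cG$ on which $P_1=0$.

\medskip\noindent
\emph{Step 4. Conclusion.}
Let $W$ be the interior in $\cC_L$ of $\{|P_1|\le\epsilon e^{-L^3}\}$. It contains $\cG\cap\cC_L$ because $P_1$ is continuous, and~\eqref{boundB} follows by integration. Conversely, suppose that~\eqref{boundB} holds for the orbits in an open set $W'\subset\cC_L$. Dividing by $|t|$ and letting $t\to0$ gives $|P_1|\le\epsilon e^{-L^3}$ on $W'$, so $W'\subset W$.
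\end{proof}

\begin{remark}
To obtain \cite[Theorem~6.1]{CP}, take $L=L_-$ and restrict to a box of values of $(A,y)$ in $\Omega_L$. That statement leaves the box to be chosen; here the range of $A$ need not depend on $L$. In it, $\epsilon$ is an upper bound for $|P_1|$ on $W$, which the proof in~\cite{CP} takes to be a constant times $L^3e^{-4L}$. Theorem~\ref{thmB} allows this value, as well as the supremum of $|P_1|$ over the whole box and all angles. Step~4 shows that $\epsilon$ cannot be the \emph{least} upper bound on $W$ itself. It also shows that the factor $e^{-L^3}$ reflects only the width of $W$, and may be replaced by any number in $(0,1)$.
\end{remark}

\end{document}
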